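\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\tb}{\tau_{\mathfrak b}}
\newcommand{\predrate}{\mathcal R^{\mathrm{pred}}}
\newcommand{\recrate}{\mathcal R^{\mathrm{rec}}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\E}{\mathbb E}
\DeclareMathOperator{\PP}{\mathbb P}
\DeclareMathOperator{\Pol}{Pol}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiterX{\scapro}[2]{\langle}{\rangle}{#1,#2}

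\begin{document}

\title{Early stopping for conjugate gradients\\ via monotone filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For inverse problems with Gaussian white noise, Hucker and Rei\ss{} proved that
conjugate gradients (CG) with a residual-based stopping rule satisfy a balanced
oracle inequality in prediction error and attain the minimax rate in
reconstruction error. We give a short, self-contained proof of both theorems.

The residual polynomial, cut off at its first zero, depends on the noise in a
complicated way, but it is always a monotone filter. Summation by parts therefore
reduces its interaction with the noise to the maximum of one random walk with
negative drift. The required algebraic facts about CG follow from a single sign
condition, without interlacing of zeros. The resulting oracle inequality holds
pathwise with explicit constants, and the reconstruction bound is obtained with
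a slightly better tail and without a lower bound on the dimension.
\end{abstract}

\section{Introduction}

When the conjugate gradient (CG) iteration for an ill-posed linear problem is
ended before convergence, it acts as a regularisation method. For bounded
deterministic noise, the discrepancy principle selects an order-optimal iterate,
see Nemirovskii \cite{Nem}, Hanke \cite{Han} and \cite[Chapter~7]{EHN}. For white
noise, Blanchard and Math\'e \cite{BM} work with a weighted residual. Blanchard,
Hoffmann and Rei\ss{} \cite{BHR1,BHR2} keep the plain residual and track the
dimension $D$ of the discretisation, in the case of linear methods.

Hucker and Rei\ss{} \cite{HR} extended the latter theory to CG. Their main results
on the data-driven stopping rule are an oracle inequality for the prediction error
\cite[Theorem~6.8]{HR} and a minimax bound for the reconstruction error
\cite[Theorem~7.10]{HR}. The central obstacle is a cross term between the noise
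and a filter that is computed from the same noise. They bound the number of
iterations by the stochastic error, project the noise onto a family of polynomial
subspaces and take a union bound over that family. This rests on interlacing
properties of the interpolated residual polynomials. For the reconstruction
error, a refined cross term bound is then fed into a self-bounding inequality.
We know of no other proof. The subsequent comparison of CG with gradient flow and
ridge regression in \cite{HRS} builds on the same polynomial lemmas.

We prove both theorems without any of these steps. The simplifications are as
follows:
\begin{itemize}
\item The cross term is bounded for all monotone filters at once
(Lemma~\ref{LemMax}). Applied to the \emph{square} of the CG filter, this bound
gives the oracle inequality in a few lines. The degree of the polynomial plays no
role, and no logarithmic factor appears.
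\item One sign condition shows that the interpolated residual polynomials have
positive real zeros and satisfy Nemirovskii's inequality
(Proposition~\ref{PropZeros}). Zeros at different iterations are never compared.
\item The reconstruction error is bounded by splitting the spectrum at one
deterministic level (Theorem~\ref{ThmRec}).
\end{itemize}
Apart from elementary facts, we use only Doob's maximal inequality and a standard
$\chi^2$-deviation bound.

The interpolation, the error terms and the balanced oracle are due to \cite{HR}.
So are, in substance, the statements of Sections~\ref{SecCG} and~\ref{SecPred}
and the idea of comparing iterates through their residuals. All that we need of
this is proved below. Dividing a residual polynomial by its first linear factor is
Nemirovskii's device \cite{Nem}, and dividing out factors is also the classical
way to locate zeros of orthogonal polynomials \cite[Section~3.3]{Sze}. Maximal
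inequalities for cross terms are familiar from ordered linear smoothers
\cite{Kne,Gol}, and bounds uniform over monotone filters appear in \cite{BD}. Our
observation is that an elementary inequality of this kind already handles the
nonlinearity of CG.

Sections~\ref{SecSetting} and~\ref{SecOverview} contain the model and a summary of
the results. Section~\ref{SecCG} states the facts about CG, and
Section~\ref{SecPred} applies them to the balanced oracle. The two main theorems
are proved in Sections~\ref{SecStop} and~\ref{SecRec}. The proofs for
Section~\ref{SecCG} and two complements are collected in Section~\ref{SecRest}.

\section{The setting}\label{SecSetting}

Let $A\in\R^{D\times P}$ be a known matrix of rank $D$. The data are
\[
Y=g+\xi,\qquad g=Af,\qquad \xi\sim\mathcal N(0,\delta^2I_D),\qquad \delta\in(0,1),
\]
and the target is $f^\dagger\coloneqq A^\dagger g$, with $A^\dagger$ the
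Moore--Penrose inverse. Among the singular values
$\lambda_1\ge\dots\ge\lambda_D>0$ of $A$, let $d$ be distinct. All coordinates
refer to the singular vectors, so that $g_i=\lambda_if_i$, the $\xi_i$ are
independent $\mathcal N(0,\delta^2)$ variables and
$\norm{A^\dagger y}^2=\sum_i\lambda_i^{-2}y_i^2$. Products of vectors in $\R^D$
are taken coordinatewise. We work on the almost sure event that $Y_i\ne0$ for
all~$i$.

Convergence rates are derived under the source condition
\begin{equation}\tag{\textbf{SC}}\label{SC}
\sum_{i=1}^D\lambda_i^{-4\mu}f_i^2\le R^2,\qquad \mu>0,\quad R\ge1,
\end{equation}
and under polynomial spectral decay with constants $0<c_A\le C_A<\infty$,
\begin{equation}\tag{\textbf{PSD}}\label{PSD}
c_Ai^{-p}\le\lambda_i\le C_Ai^{-p},\quad i=1,\dots,D,\qquad p>1/2.
\end{equation}
In terms of $m_*\coloneqq(R^2\delta^{-2})^{1/(4\mu p+2p+1)}\ge1$, the rates for
prediction and reconstruction are
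\begin{align*}
\predrate&\coloneqq\delta^2m_*
 =R^{2/(4\mu p+2p+1)}\delta^{(8\mu p+4p)/(4\mu p+2p+1)},\\
\recrate&\coloneqq\delta^2m_*^{2p+1}
 =R^{(4p+2)/(4\mu p+2p+1)}\delta^{8\mu p/(4\mu p+2p+1)}.
\end{align*}
The symbol $\lesssim$ hides a constant, whose dependencies are listed as indices.

For real polynomials $q,\tilde q$ put
$\scapro{q}{\tilde q}_Y\coloneqq\sum_iq(\lambda_i^2)\tilde q(\lambda_i^2)Y_i^2$,
with associated seminorm $\norm{\cdot}_Y$. Let $\Pol_{k,c}$ be the set of real
polynomials of degree at most $k$ with value $c$ at zero. Note that
$\norm{\cdot}_Y$ is a norm on $\Pol_{d,0}$.

\section{Overview of main results}\label{SecOverview}

We recall the objects studied in \cite{HR}, starting with the CG iterates for the
normal equation, initialised at zero and linearly interpolated.

\begin{definition}
For $k=0,\dots,d$ let $r_k$ minimise $\norm{\cdot}_Y$ over $\Pol_{k,1}$. Put
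$r_{k+\alpha}\coloneqq(1-\alpha)r_k+\alpha r_{k+1}$ for $k<d$, $\alpha\in(0,1)$.
For $t\in[0,d]$ set
\[
\widehat g_t\coloneqq Y-r_t(AA^\top)Y,\qquad
\widehat f_t\coloneqq A^\dagger\widehat g_t,\qquad
R_t\coloneqq\norm{Y-\widehat g_t}=\norm{r_t}_Y.
\]
Given a threshold $\kappa>0$, the \emph{early stopping rule} is
$\tau\coloneqq\inf\{t\in[0,d]\,|\,R_t^2\le\kappa\}$.
\end{definition}

Since $R_t$ is continuous and $R_d=0$, we have $R_\tau^2\le\kappa$, with equality
if $\tau>0$. The prediction error is
$\norm{A(\widehat f_t-f)}^2=\norm{\widehat g_t-g}^2$.

\begin{definition}
Let $x_{1,t}$ be the smallest positive zero of $r_t$, or $\infty$ if there is
none. The \emph{truncated filter} $h_t\in\R^D$ has the coordinates
$h_{t,i}\coloneqq r_t(\lambda_i^2)\mathbf 1(\lambda_i^2<x_{1,t})$. The
\emph{stochastic error}, \emph{approximation error} and \emph{balanced oracle} are
\begin{gather*}
S_t\coloneqq\sum_i(1-h_{t,i})\xi_i^2,\qquad
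A_t\coloneqq\sum_ih_{t,i}g_i^2+R_t^2-\sum_ih_{t,i}Y_i^2,\\
\tb\coloneqq\inf\{t\in[0,d]\,|\,A_t\le S_t\}.
\end{gather*}
\end{definition}

In \cite{HR} the quantities $h_t,S_t,A_t$ are written
$r_{t,<},S_{t,\lambda},A_{t,\lambda}$. Theorem~\ref{ThmPred} shows, for every
signal and every sequence of singular values, that
\[
\E\big[\norm{A(\widehat f_\tau-f)}^2\big]
\lesssim\E[S_{\tb}]+\delta^2\sqrt D+\abs{\kappa-\delta^2D}.
\]
Under \eqref{SC}, \eqref{PSD} and
$\abs{\kappa-\delta^2D}\le C_\kappa\delta^2\sqrt D$, Theorem~\ref{ThmRec} gives
\[
\E\big[\norm{\widehat f_\tau-f^\dagger}^2\big]
\lesssim_{\mu,p,c_A,C_A,C_\kappa}\recrate+\delta^2D^{p+1/2},
\]
together with a bound in high probability. These two theorems contain
\cite[Theorem~6.8, Corollary~6.9, Theorem~7.10]{HR}. In particular, $\tau$ is
minimax adaptive in both norms for $\sqrt D\lesssim m_*\lesssim D$, see
Section~\ref{SecLower}.

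\section{The interpolated CG iteration}\label{SecCG}

The following three statements are all that we use about CG. They are proved in
Section~\ref{SecProofsCG}. Put $\rho_t\coloneqq\abs{r_t'(0)}$.

\begin{lemma}\label{LemPath}
For $0\le s\le t\le d$ we have $\scapro{r_t}{r_s-r_t}_Y\ge0$, and hence
$\norm{\widehat g_t-\widehat g_s}^2\le R_s^2-R_t^2$.
\end{lemma}

\begin{proposition}\label{PropZeros}
For $t\in[0,d]$, all zeros of $r_t$ are real and positive, and Nemirovskii's
inequality holds:
\begin{equation}\label{EqNem}
R_t^2\le\sum_ih_{t,i}Y_i^2.
\end{equation}
\end{proposition}

\begin{lemma}\label{LemFilter}
The filter $h_t$ is continuous in $t$ and satisfies
\[
0\le h_{t,1}\le\dots\le h_{t,D}\le1,\qquad
1-\rho_t\lambda_i^2\le h_{t,i}\le e^{-\rho_t\lambda_i^2}.
\]
\end{lemma}

\section{The prediction error along the path}\label{SecPred}

\subsection{Error decomposition}

Let $v_t$ be the part of the residual that is lost by truncation:
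\begin{equation}\label{EqSplit}
Y-\widehat g_t=h_tY+v_t,\qquad h_{t,i}v_{t,i}=0\quad\text{for all }i.
\end{equation}
In particular, $R_t^2=\norm{h_tY}^2+\norm{v_t}^2$.

\begin{lemma}\label{LemDecomp}
For $t\in[0,d]$ we have
\[
A_t+S_t=\norm{\xi-h_tY}^2+\norm{v_t}^2
\quad\text{and}\quad
\norm{\widehat g_t-g}^2\le2(A_t+S_t).
\]
\end{lemma}

\begin{proof}
Inserting $g=Y-\xi$ into the definitions gives
$A_t+S_t=R_t^2-2\scapro{\xi}{h_tY}+\norm{\xi}^2$, which is the first claim. The
second follows from $\widehat g_t-g=(\xi-h_tY)-v_t$.
\end{proof}

\subsection{A bound at the balanced oracle}

For $\rho\ge0$ define
\[
b(\rho)\coloneqq\sum_ie^{-\rho\lambda_i^2}g_i^2,\qquad
V(\rho)\coloneqq\sum_i(\rho\lambda_i^2\wedge1)\xi_i^2.
\]
The function $b$ is nonincreasing and $V$ is nondecreasing. By \eqref{EqNem} and
Lemma~\ref{LemFilter},
\begin{equation}\label{EqAS}
A_t\le b(\rho_t),\qquad S_t\le V(\rho_t).
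\end{equation}
For $\rho>0$, condition \eqref{SC} and the upper bound in \eqref{PSD} yield,
respectively,
\begin{align}
b(\rho)&\le R^2\sup_{x\ge0}x^{2\mu+1}e^{-\rho x}
 \lesssim_\mu R^2\rho^{-2\mu-1},\label{Eqb}\\
\E[V(\rho)]&\le\delta^2\int_0^\infty(\rho C_A^2x^{-2p}\wedge1)\,dx
 \lesssim_{p,C_A}\delta^2\rho^{1/(2p)}.\label{EqV}
\end{align}

\begin{lemma}\label{LemOracle}
We have $A_{\tb}=S_{\tb}\le b(\rho)\vee V(\rho)$ for all $\rho>0$. Under
\eqref{SC} and the upper bound in \eqref{PSD}, this implies
$\E[S_{\tb}]\lesssim_{\mu,p,C_A}\predrate$.
\end{lemma}

\begin{proof}
The difference $A_t-S_t$ is continuous. It equals $\norm g^2$ at $t=0$ and
$-\norm\xi^2$ at $t=d$, where $h_d=0$. Hence $A_{\tb}=S_{\tb}$. By \eqref{EqAS},
this common value is at most $b(\rho)$ if $\rho_{\tb}\ge\rho$, and at most
$V(\rho)$ otherwise. For the last claim take $\rho=m_*^{2p}$ in \eqref{Eqb} and
\eqref{EqV}.
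\end{proof}

\section{The prediction error under early stopping}\label{SecStop}

The next lemma is the key step. Its bound holds simultaneously for all monotone
weights, so the weights may depend on the noise in any way.

\begin{lemma}\label{LemMax}
There is a random variable $N\ge0$ with $\PP(N>4\delta^2z)\le2e^{-z}$ for all
$z>0$, and thus $\E[N]\le8\delta^2$, such that
\[
2\Big|\sum_ia_ig_i\xi_i\Big|\le\frac12\sum_ia_ig_i^2+N
\qquad\text{whenever }0\le a_1\le\dots\le a_D\le1.
\]
\end{lemma}

\begin{proof}
For $j=1,\dots,D+1$ let $X_j\coloneqq\sum_{i\ge j}g_i\xi_i$ and
$G_j\coloneqq\sum_{i\ge j}g_i^2$, and put
\[
N\coloneqq\max_{1\le j\le D+1}\big(2\abs{X_j}-G_j/2\big)\ge0.
\]
For either sign, $\exp\big((\pm2X_j-G_j/2)/(4\delta^2)\big)$ is a product of
independent positive factors of mean one. It is therefore a martingale as $j$
decreases, and Doob's maximal inequality gives the tail bound. With
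$a_0\coloneqq0$, summation by parts yields
\[
2\Big|\sum_ia_ig_i\xi_i\Big|
\le\sum_{j=1}^D(a_j-a_{j-1})\,2\abs{X_j}
\le\sum_{j=1}^D(a_j-a_{j-1})(G_j/2+N)
=\frac12\sum_ia_ig_i^2+a_DN.\qedhere
\]
\end{proof}

\begin{lemma}\label{LemRes}
For all $t\in[0,d]$ we have $\abs[\big]{R_t^2-\norm\xi^2}\le3A_t+8S_t+N$.
\end{lemma}

\begin{proof}
We drop the index $t$ from $h_t$ and $v_t$. By \eqref{EqSplit},
\[
R_t^2-\norm\xi^2
=\norm v^2+\norm{hg}^2+2\sum_ih_i^2g_i\xi_i-\sum_i(1-h_i^2)\xi_i^2.
\]
Lemma~\ref{LemMax} with $a_i=h_i^2$ and the inequality $0\le1-h_i^2\le2(1-h_i)$
give
\[
\abs[\big]{R_t^2-\norm\xi^2}\le\norm v^2+\tfrac32\norm{hg}^2+2S_t+N.
\]
From $hg=(1-h)\xi-(\xi-hY)$ we get $\norm{hg}^2\le2S_t+2\norm{\xi-hY}^2$. By
Lemma~\ref{LemDecomp}, the right-hand side above is thus at most
$3(A_t+S_t)+5S_t+N$.
\end{proof}

From now on, put $W\coloneqq N+\abs[\big]{\kappa-\norm\xi^2}$.

\begin{theorem}\label{ThmPred}
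For every signal $f$, all singular values and every $\kappa>0$, we have
\begin{equation}\label{EqPathwise}
\norm{A(\widehat f_\tau-f)}^2
\le10\min_{t\in[0,d]}(A_t+2S_t)+2W\le30S_{\tb}+2W.
\end{equation}
Consequently,
\begin{equation}\label{EqOracle}
\E\big[\norm{A(\widehat f_\tau-f)}^2\big]
\le30\E[S_{\tb}]+2\delta^2\big(\sqrt{2D}+8\big)+2\abs{\kappa-\delta^2D}.
\end{equation}
Under \eqref{SC}, the upper bound in \eqref{PSD} and
$\abs{\kappa-\delta^2D}\le C_\kappa\delta^2\sqrt D$, it follows that
\[
\E\big[\norm{A(\widehat f_\tau-f)}^2\big]
\lesssim_{\mu,p,C_A,C_\kappa}\predrate+\delta^2\sqrt D.
\]
\end{theorem}

\begin{proof}
Let $t\in[0,d]$. Either $R_\tau^2=\kappa$, or $\tau=0$ and
$R_t^2\le R_\tau^2\le\kappa$. In both cases Lemmas~\ref{LemPath} and~\ref{LemRes}
give
\[
\norm{\widehat g_\tau-\widehat g_t}^2\le\abs{R_t^2-R_\tau^2}
\le\abs{R_t^2-\kappa}\le3A_t+8S_t+W.
\]
Together with Lemma~\ref{LemDecomp}, we obtain
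\[
\norm{\widehat g_\tau-g}^2
\le2\norm{\widehat g_t-g}^2+2\norm{\widehat g_\tau-\widehat g_t}^2
\le10A_t+20S_t+2W.
\]
This proves \eqref{EqPathwise}, since $A_{\tb}=S_{\tb}$. As $\norm\xi^2$ has mean
$\delta^2D$ and variance $2\delta^4D$, we have
$\E[W]\le8\delta^2+\delta^2\sqrt{2D}+\abs{\kappa-\delta^2D}$, which gives
\eqref{EqOracle}. The rate follows from Lemma~\ref{LemOracle}.
\end{proof}

\begin{remark}\label{RemFactor}
The overview in \cite[(3.4)]{HR} paraphrases the oracle inequality with
$\inf_t\E[A_t+S_t]$ in place of $\E[S_{\tb}]$. That passage uses
$A_t\vee S_t\le A_t+S_t$, whereas $A_t$ may be negative. Section~\ref{SecExample}
shows that the paraphrase fails for some spectra. This does not affect
\cite[Theorem~6.8]{HR}, and by \eqref{EqPathwise} the paraphrase becomes correct
with $\inf_t\E[A_t+2S_t]$.
\end{remark}

\section{From prediction to reconstruction}\label{SecRec}

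\subsection{Splitting the spectrum}

As in the deterministic theory \cite[Lemma~7.11]{EHN}, we treat large and small
singular values separately.

\begin{proposition}\label{PropRec}
Assume \eqref{SC}. Let $t\in[0,d]$ and $\rho>0$ satisfy
$\rho\ge\rho_t\wedge\lambda_D^{-2}$. Then $S_t\le V(\rho)$ and
\[
\norm{\widehat f_t-f^\dagger}^2
\le\rho\big(\norm{\widehat g_t-g}^2+2S_t\big)+2R^2\rho^{-2\mu}.
\]
\end{proposition}

\begin{proof}
The first claim follows from \eqref{EqAS}, because $V$ is constant on
$[\lambda_D^{-2},\infty)$. With $e\coloneqq\widehat g_t-g$ we have
$\norm{\widehat f_t-f^\dagger}^2=\sum_i\lambda_i^{-2}e_i^2$. The indices with
$\rho\lambda_i^2\ge1$ contribute at most $\rho\norm e^2$. If $\rho\lambda_i^2<1$,
then $\rho<\lambda_D^{-2}$, so $\rho\ge\rho_t$, and Lemma~\ref{LemFilter} gives
$1-h_{t,i}\le\rho\lambda_i^2<1$. Hence $v_{t,i}=0$ and
$e_i=(1-h_{t,i})\xi_i-h_{t,i}g_i$. We deduce
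\[
\lambda_i^{-2}e_i^2\le2\rho(1-h_{t,i})\xi_i^2+2f_i^2
\le2\rho(1-h_{t,i})\xi_i^2+2\rho^{-2\mu}\lambda_i^{-4\mu}f_i^2,
\]
and summing over these indices completes the proof.
\end{proof}

\begin{remark}
The rate at the balanced oracle \cite[Theorem~7.6]{HR} is an immediate
consequence. Let $\rho=m_*^{2p}$ and $\rho'=\rho\vee\rho_{\tb}$.
Proposition~\ref{PropRec} at $\rho'$ and Lemma~\ref{LemDecomp} give
$\norm{\widehat f_{\tb}-f^\dagger}^2\le6\rho'S_{\tb}+2R^2\rho^{-2\mu}$. By
\eqref{EqAS}, $\rho'S_{\tb}$ is at most $\rho V(\rho)$ if $\rho'=\rho$, and at most
$\rho'b(\rho')\lesssim_\mu R^2\rho^{-2\mu}$ otherwise. Thus \eqref{EqV} yields
$\E[\norm{\widehat f_{\tb}-f^\dagger}^2]\lesssim_{\mu,p,C_A}\recrate$.
\end{remark}

\subsection{The reconstruction error under early stopping}

It remains to bound $\rho_\tau$. If it is large, Nemirovskii's inequality says
that much of the noise has been removed from the residual. Since
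$R_\tau^2=\kappa$ is close to $\norm\xi^2$, this cannot happen.

\begin{lemma}\label{LemRho}
If $\rho_\tau>\rho>0$, then
$\sum_{i:\,\rho\lambda_i^2\ge1}\xi_i^2\le3b(\rho)+2W$.
\end{lemma}

\begin{proof}
As $\rho_0=0$, we have $\tau>0$ and $R_\tau^2=\kappa$. By \eqref{EqNem},
Lemma~\ref{LemMax} with $a_i=h_{\tau,i}$, and $h_{\tau,i}\le e^{-\rho\lambda_i^2}$,
\[
\kappa\le\sum_ih_{\tau,i}(g_i+\xi_i)^2\le\tfrac32b(\rho)+N+\norm\xi^2-S_\tau.
\]
Hence $S_\tau\le\frac32b(\rho)+W$. Finally, $1-h_{\tau,i}\ge1-e^{-1}\ge\frac12$
whenever $\rho\lambda_i^2\ge1$.
\end{proof}

We use the deviation bounds of Laurent and Massart \cite[Lemma~1]{LM}: for
deterministic $a\in[0,1]^D$ and $z>0$, each of the two inequalities
\begin{equation}\label{EqLM}
-2\norm a\sqrt z\le\sum_ia_i(\delta^{-2}\xi_i^2-1)\le2\norm a\sqrt z+2z
\end{equation}
holds with probability at least $1-e^{-z}$.

\begin{theorem}\label{ThmRec}
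Assume \eqref{SC}, \eqref{PSD} and
$\abs{\kappa-\delta^2D}\le C_\kappa\delta^2\sqrt D$. There is a constant $C$,
depending only on $\mu,p,c_A,C_A,C_\kappa$, such that for every $z\ge1$, with
probability at least $1-6e^{-z}$,
\[
\norm{\widehat f_\tau-f^\dagger}^2
\le C\Big(\recrate+\delta^2\big(\sqrt{Dz}+z\big)^{2p+1}\Big).
\]
Moreover,
$\E\big[\norm{\widehat f_\tau-f^\dagger}^2\big]
\le C\big(\recrate+\delta^2D^{p+1/2}\big)$.
\end{theorem}

\begin{proof}
All constants in this proof depend only on $\mu,p,c_A,C_A,C_\kappa$. With a
constant $K\ge16$ to be chosen, put
\[
u\coloneqq m_*+\sqrt{Dz}+z,\qquad m\coloneqq\lceil Ku\rceil,\qquad
\rho\coloneqq c_A^{-2}m^{2p}.
\]
By \eqref{PSD}, $\rho\lambda_i^2\ge1$ for $i\le m\wedge D$. We work on the event
where
\begin{itemize}
\item[(i)] $W\le(6+C_\kappa)\delta^2(\sqrt{Dz}+z)$,
\item[(ii)] $V(\rho)\le2\E[V(\rho)]+3\delta^2z$,
\item[(iii)] $\sum_{i\le m}\xi_i^2\ge\delta^2m/2$, provided $m\le D$.
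\end{itemize}
This event has probability at least $1-6e^{-z}$. Indeed, (i) fails with
probability at most $4e^{-z}$, by Lemma~\ref{LemMax} and \eqref{EqLM} with
$a_i=1$. For (ii) use \eqref{EqLM} with $a_i=\rho\lambda_i^2\wedge1$ and
$2\norm a\sqrt z\le\sum_ia_i+z$. For (iii) use \eqref{EqLM} with
$a_i=\mathbf 1(i\le m)$ and $m\ge16z$.

Since $m\ge m_*$, \eqref{Eqb} gives
$b(\rho)\lesssim R^2m_*^{-4\mu p-2p}=\delta^2m_*$. Together with (i), we have
\[
3b(\rho)+2W\le C_0\delta^2u
\]
with $C_0>0$ independent of $K$. Choose $K\coloneqq16\vee3C_0$. If $m\le D$, then
(iii) gives $\sum_{i:\,\rho\lambda_i^2\ge1}\xi_i^2>C_0\delta^2u$, so
$\rho_\tau\le\rho$ by Lemma~\ref{LemRho}. If $m>D$, then $\rho\ge\lambda_D^{-2}$.
In either case Proposition~\ref{PropRec} applies at $t=\tau$.

By (ii) and \eqref{EqV}, $S_\tau\le V(\rho)\lesssim\delta^2m$. By
\eqref{EqPathwise} and Lemma~\ref{LemOracle},
\[
\norm{\widehat g_\tau-g}^2\le30\big(b(\rho)\vee V(\rho)\big)+2W\lesssim\delta^2m.
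\]
Using $R^2\le\delta^2m^{4\mu p+2p+1}$, we conclude
\[
\norm{\widehat f_\tau-f^\dagger}^2\lesssim m^{2p}\delta^2m+R^2m^{-4\mu p}
\lesssim\delta^2u^{2p+1},
\]
which is the first claim. This bound is at most a constant times
$(\recrate+\delta^2D^{p+1/2})z^{2p+1}$, and integrating the tail over $z\ge1$ gives
the second claim.
\end{proof}

\begin{remark}
In \cite[Theorem~7.10]{HR} the larger term $\sqrt{Dz}+z^{(4p+1)/(4p)}$ stands in
place of $\sqrt{Dz}+z$, and $D\gtrsim m_*$ is assumed for the upper bound.
\end{remark}

\section{Remaining proofs and complements}\label{SecRest}

\subsection{Proofs for Section~\ref{SecCG}}\label{SecProofsCG}

Orthogonality always refers to $\scapro\cdot\cdot_Y$. By minimality,
$r_k\perp\Pol_{k,0}$. These spaces are nested, so that
\begin{equation}\label{EqOrth}
r_t\perp\Pol_{k,0}\qquad\text{for all }t\in[k,d].
\end{equation}

\begin{proof}[Proof of Lemma~\ref{LemPath}]
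The increment $q_j\coloneqq r_{j-1}-r_j$ lies in $\Pol_{j,0}$ and is orthogonal to
$\Pol_{j-1,0}$. Hence $q_1,\dots,q_d$ are pairwise orthogonal. We have
$r_t=r_d+\sum_jc_j(t)q_j$ with $\norm{r_d}_Y=0$ and
$c_j(t)\coloneqq(j-t)_+\wedge1$. The $c_j$ are nonnegative and nonincreasing, so
\[
\scapro{r_t}{r_s-r_t}_Y=\sum_jc_j(t)\big(c_j(s)-c_j(t)\big)\norm{q_j}_Y^2\ge0.
\]
Expanding $R_s^2=\norm{r_t+(r_s-r_t)}_Y^2$ gives the second claim.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropZeros}]
There is nothing to prove if $r_t\equiv1$. Otherwise let $t\in(k,k+1]$ with $k$ an
integer. We claim that every nonconstant monic real factor $\varphi$ of $r_t$
satisfies the sign condition
\begin{equation}\label{EqSign}
\scapro{r_t}{q}_Y\le0\qquad\text{for }q(x)\coloneqq xr_t(x)/\varphi(x).
\end{equation}
Note that $q\in\Pol_{k+1,0}$. If $\deg q\le k$, the inner product vanishes by
\eqref{EqOrth}. If $\deg q=k+1$, then $q$, $r_t$ and $r_t-r_k$ have the same
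coefficient of $x^{k+1}$. Thus $q-(r_t-r_k)\in\Pol_{k,0}$, and
$\scapro{r_t}{q}_Y=\scapro{r_t}{r_t-r_k}_Y\le0$ by \eqref{EqOrth} and
Lemma~\ref{LemPath}. This proves \eqref{EqSign}.

If $R_t=0$, then $r_t$ vanishes at the $d$ distinct values $\lambda_i^2$ and, having
degree at most $d$, has no further zeros. Let $R_t>0$ and suppose that $r_t$ has a
zero $\zeta\in\mathbb C\setminus(0,\infty)$. Take $\varphi(x)=x-\zeta$ if $\zeta$
is real and $\varphi(x)=(x-\zeta)(x-\bar\zeta)$ otherwise. Then $\varphi>0$ on
$(0,\infty)$, so
\[
\scapro{r_t}{q}_Y
=\sum_i\frac{\lambda_i^2}{\varphi(\lambda_i^2)}\,r_t(\lambda_i^2)^2Y_i^2>0,
\]
contradicting \eqref{EqSign}. All zeros are therefore real and positive, and
\begin{equation}\label{EqProd}
r_t(x)=\prod_j(1-x/x_{j,t}),\qquad 0<x_{1,t}\le x_{2,t}\le\cdots,\qquad
\rho_t=\sum_jx_{j,t}^{-1}.
\end{equation}

Now take $\varphi(x)=x-x_{1,t}$. Then
$\psi\coloneqq r_t-q=\prod_{j\ge2}(1-x/x_{j,t})$, and \eqref{EqSign} gives
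\[
R_t^2\le\scapro{r_t}{\psi}_Y=\sum_i(r_t\psi)(\lambda_i^2)Y_i^2.
\]
For $x\ge x_{1,t}$ we have $r_t\psi=(1-x/x_{1,t})\psi^2\le0$. For $0\le x<x_{1,t}$
we have $r_t\ge0$ and $\psi\le1$, so $r_t\psi\le r_t$. This proves \eqref{EqNem}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{LemFilter}]
By \eqref{EqProd}, with an empty product if $r_t\equiv1$, the polynomial $r_t$ is
positive and nonincreasing on $[0,x_{1,t})$. Hence
$h_{t,i}=\big(\min_{0\le x\le\lambda_i^2}r_t(x)\big)_+$, which shows monotonicity
in $i$ and continuity in $t$. For $\lambda_i^2<x_{1,t}$ apply
\[
1-\sum_jy_j\le\prod_j(1-y_j)\le\exp\Big(-\sum_jy_j\Big)
\]
to $y_j=\lambda_i^2/x_{j,t}\in[0,1]$. For $\lambda_i^2\ge x_{1,t}$ we have
$h_{t,i}=0$ and $\rho_t\lambda_i^2\ge1$, so both bounds hold again.
\end{proof}

\subsection{Optimality of the rates}\label{SecLower}

If $\sqrt D\lesssim m_*$, then $\delta^2\sqrt D\lesssim\predrate$ and
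$\delta^2D^{p+1/2}\lesssim_p\recrate$, so $\tau$ attains both rates. For
$D\gtrsim m_*$ they cannot be improved, by the classical hypercube argument, which
we recall.

Assume \eqref{PSD} and let $m\coloneqq\lceil m_*\rceil\wedge D\le2m_*$. Give
$g_1,\dots,g_m$ independent uniform values in $\{\pm\varepsilon\delta\}$ and set
$g_i=0$ for $i>m$. Then
\[
\sum_i\lambda_i^{-4\mu}f_i^2
\le c_A^{-4\mu-2}\varepsilon^2\delta^2m^{4\mu p+2p+1}\le R^2
\]
for a sufficiently small $\varepsilon=\varepsilon(\mu,p,c_A)>0$. The quadratic Bayes
risk for each $g_i$, $i\le m$, equals $c\delta^2$ with $c=c(\varepsilon)>0$. Every
estimator thus has maximal risk over \eqref{SC} at least $c\delta^2m$ in prediction
and at least $c\delta^2\sum_{i\le m}\lambda_i^{-2}\gtrsim_{p,C_A}c\delta^2m^{2p+1}$
in reconstruction. For $D\gtrsim m_*$ these bounds are of order $\predrate$ and
$\recrate$.

\subsection{The example for Remark~\ref{RemFactor}}\label{SecExample}

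This example is not used in the proofs. Let $D\ge2$, $\lambda_1=1$,
$\lambda_2^2=\dots=\lambda_D^2=\eta\coloneqq D^{-1/4}$, $g=(\gamma,0,\dots,0)$ and
$\kappa=\delta^2D$. Put $Q\coloneqq\sum_{i\ge2}\xi_i^2$ and let $\gamma\to\infty$
for fixed noise.

We have $r_1(x)=1-ax$ with $a=(Y_1^2+\eta Q)/(Y_1^2+\eta^2Q)\in(1,1/\eta)$, and
comparison with $1-x$ gives $R_1^2\le(1-\eta)^2Q$. By Lemma~\ref{LemDecomp},
\[
A_1+S_1=\xi_1^2+a^2\eta^2Q+(1-a)^2Y_1^2\to\xi_1^2+\eta^2Q,
\]
dominated by $\xi_1^2+2Q$. Hence $\lim\E[A_1+S_1]\le2\delta^2\sqrt D$.

If $(1-\eta)^2Q<\kappa$, then $0<\tau\le1$ for large $\gamma$, so
$r_\tau(x)=1-\theta x$ with $(1-\theta)^2Y_1^2+(1-\theta\eta)^2Q=\kappa$. This
forces $\theta\to1$ and $(1-\theta)^2Y_1^2\to\kappa-(1-\eta)^2Q$. The first
coordinate of $\widehat g_\tau-g$ is $\xi_1-(1-\theta)Y_1$, whence
\[
\liminf\norm{\widehat g_\tau-g}^2\ge\tfrac12\big(\kappa-(1-\eta)^2Q\big)-\xi_1^2.
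\]
The same inequality holds trivially if $(1-\eta)^2Q\ge\kappa$. Fatou's lemma gives
$\liminf\E[\norm{\widehat g_\tau-g}^2]\ge\delta^2(\frac12D^{3/4}-1)$. As $D$ is
arbitrary, the risk at $\tau$ is not bounded by a numerical constant times
$\inf_t\E[A_t+S_t]+\delta^2\sqrt D$.

\end{document}
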